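\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist{noitemsep,topsep=2pt}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\PlQCSP}{\textup{Pl-QCSP}}
\newcommand{\CountQCSP}{\textup{\#QCSP}}
\newcommand{\PlCountQCSP}{\textup{Pl-\#QCSP}}
\newcommand{\NAE}{\mathrm{NAE}}
\newcommand{\Cross}{\mathrm{Cross}}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\SharpP}{\#\mathrm{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\real}[1]{\langle #1\rangle}
\newcommand{\rob}[1]{\langle #1\rangle_{\forall}}

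\title{The Complexity of Planar Boolean CSP\\ with Alternating Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify quantified Boolean constraint satisfaction on planar instances for every finite constraint language.
Horn, dual Horn, bijunctive, and affine languages are tractable.
Every other language is $\PSPACE$-complete, and is complete for the $k$th level of the polynomial hierarchy when there are $k \ge 2$ quantifier blocks, the last of them existential.
Thus the languages that matching algorithms solve in the plane, such as Not-All-Equal 3-SAT, jump from $\Ptime$ to $\Pi_2^p$-complete after one alternation.
We derive this from a planarization theorem: over any of the hard languages, a formula whose prefix ends in $\forall\exists$ can be turned into an equivalent planar formula over the same language with the same number of blocks.
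We also show that planar model counting with an existential block is $\SharpP$-hard for every language that is not affine.
The main tools are a classification of the minimal non-affine relations under planar gadgets and a way of pinning that uses one universal variable in each face.
\end{abstract}

\section{Introduction}

In 1978, Schaefer~\cite{Sch78} proved that every Boolean constraint satisfaction problem (CSP) is in $\Ptime$ or $\NP$-complete, and he stated a similar theorem for quantified formulas.
Four years later, Lichtenstein~\cite{Lic82} showed that 3-SAT and its quantified version keep their complexity on planar formulas.
These two problems became standard starting points for hardness proofs about planar graphs and board games.
Not every constraint behaves this way.
Moret~\cite{Mor88} found that Not-All-Equal 3-SAT can be solved in polynomial time in the plane.

It is now known exactly when planarity helps, provided that there are no universal quantifiers.
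Dvo\v{r}\'ak and Kupec~\cite{DK15} proved hardness for all $\NP$-hard Boolean languages except those that become even $\Delta$-matroids under planar duality.
Kazda, Kolmogorov, and Rol\'inek~\cite{KKR19} solved the remaining languages with a generalization of the blossom algorithm.
For counting, the corresponding role is played by holographic algorithms with matchgates~\cite{CLX10,GW20,CF22}.

Quantified Boolean constraints are equally well understood, provided that there is no planarity restriction.
The dichotomy between $\Ptime$ and $\PSPACE$-complete was proved by Dalmau~\cite{Dal97} and by Creignou, Khanna, and Sudan~\cite{CKS01}.
Hemaspaandra~\cite{Hem04} obtained a dichotomy at each level of the polynomial hierarchy, and Bauland et al.~\cite{BBC10} classified the associated counting and equivalence problems.
For planar quantified formulas, hardness is known in special cases, most notably for 3-CNF~\cite{Lic82,Gut96}, but to our knowledge there has been no classification.
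In particular, one may ask whether the planar algorithms can absorb the innermost existential block and so save a level of the hierarchy.
We give the full classification and find that they never do.

We briefly describe the framework.
A \emph{language} $\Gamma$ is a finite set of Boolean relations.
It is \emph{Schaefer} if its relations are all Horn, all dual Horn, all bijunctive, or all affine.
The problem $\QCSP(\Gamma)$ asks whether a fully quantified conjunction of constraints from $\Gamma$ is true.
Variables may repeat within a constraint, but neither constants nor negations are provided.
In $\QCSP_k(\Gamma)$, the prefix has $k$ alternating blocks and the last one is existential.
We write $\PlQCSP(\Gamma)$ and $\PlQCSP_k(\Gamma)$ for the restrictions to planar instances.
The case $k=1$ is the planar CSP classified in~\cite{DK15,KKR19}.
Our dichotomy covers all other cases.

\begin{theorem}\label{thm:intro}
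Let $\Gamma$ be any finite set of Boolean relations.
If $\Gamma$ is Schaefer, then $\PlQCSP(\Gamma)$ is in $\Ptime$.
Otherwise,
\begin{enumerate}
 \item $\PlQCSP(\Gamma)$ is $\PSPACE$-complete;
 \item $\PlQCSP_k(\Gamma)$ is $\Pi_k^p$-complete for every even $k \ge 2$; and
 \item $\PlQCSP_k(\Gamma)$ is $\Sigma_k^p$-complete for every odd $k \ge 3$.
\end{enumerate}
\end{theorem}

\noindent
The hardness comes from a stronger statement, Theorem~\ref{thm:planarization}.
Every language that is not Schaefer has a crossover gadget with universal and existential internal variables.
This gadget removes the crossings from any formula whose prefix ends in $\forall\exists$, and it changes neither the meaning of the formula nor its number of blocks.

The main obstacle is \emph{pinning}, the simulation of the constants $0$ and $1$.
The proofs in~\cite{CKS01,Hem04} introduce two variables for this purpose and join them to every constraint that needs a constant, which destroys planarity.
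No ordinary planar gadget can replace this step.
Planar Not-All-Equal 3-SAT with constants is $\NP$-complete, so such a gadget would imply $\Ptime=\NP$.
Guo and Williams~\cite{GW20} discuss the same obstruction for planar counting.
Universal variables do not remove it at once, since a language closed under complementation cannot distinguish $0$ from $1$.

We place one universal variable in each face and use it as a local version of the constant~$0$.
The universal player is free to give different values to different faces.
However, we build the wires so that a wire stops enforcing equality when the faces on its two sides disagree.
If all faces agree, then we have the intended formula with constants.
If they do not, then the existential player negates a solution in suitable regions.
When all degrees are at most three, a majority vote at each vertex selects regions that meet only along the disabled wires.

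A second obstacle is that the usual algebraic approach to constraint languages identifies variables without regard to crossings.
For example, it derives an implication from $x_1 \vee \bar x_2 \vee x_3 \vee \bar x_4$ by setting $x_1=x_3$ and $x_2=x_4$, and these two identifications cross.
We instead study the non-affine relations of minimum arity under planar gadgets.
In the essential case, such a relation omits just one tuple or one pair of complementary tuples, and universal variables can reduce it further.

Section~\ref{sec:prelim} contains our definitions and the known theorems that we use.
The minimal non-affine relations are determined in Section~\ref{sec:minimal}, and languages with constants are treated in Section~\ref{sec:constants}.
In Section~\ref{sec:nae}, we obtain the Not-All-Equal relation from every language that is not Schaefer.
In Section~\ref{sec:pinning}, we pin with this relation and build the crossover.
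The dichotomies for decision and counting follow in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relations and Problems}

A \emph{relation} of arity $n \ge 1$ is a subset of $\{0,1\}^n$.
All sums of bits and tuples are taken modulo~$2$.
We write $\zero$ and $\one$ for the two \emph{constant tuples}, $e_i$ for the $i$th unit vector, and $\bar t=t+\one$ for the complement of $t$.
Two tuples are \emph{neighbors} if they differ in exactly one coordinate.
Coordinates are ordered cyclically, so $n$ and $1$ are consecutive.
A tuple is \emph{alternating} if every two consecutive entries differ.

A relation is \emph{Horn} if it is closed under coordinatewise $\wedge$, and \emph{dual Horn} if it is closed under coordinatewise $\vee$.
It is \emph{bijunctive} if it is a conjunction of clauses with at most two literals each, and \emph{affine} if it is empty or an affine subspace of $\mathbb{F}_2^n$.
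The unary relations $\{0\}$ and $\{1\}$ are the \emph{constants}.
For $t \in \{0,1\}^n$, let
\[
 C_t=\{0,1\}^n \setminus \{t\}
 \qquad\text{and}\qquad
 D_t=\{0,1\}^n \setminus \{t,\bar t\}.
\]
The relations $C_t$ are the \emph{clauses}, and $\NAE=D_{000}$ is the Not-All-Equal relation.
We also use the disequality relation $\{01,10\}$, denoted by $\ne$, the set $\Even_n$ of $n$-tuples of even weight, and the crossover relation
\[
 \Cross=\{(a,b,c,d) \mid a=c \text{ and } b=d\}.
\]

A \emph{$\Gamma$-formula} is a conjunction of constraints $R(v_1,\dots,v_n)$, where $R \in \Gamma$ and the $v_i$ are variables that need not be distinct.
Its \emph{incidence graph} has a vertex for each variable, a vertex for each constraint, and an edge for each occurrence of a variable in a constraint.
The formula is \emph{planar} if it comes with a plane embedding of this graph in which the edges at each constraint appear counterclockwise in the order of the coordinates.
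This is the convention of~\cite{CF22}.
Our upper bounds do not use planarity, so Theorem~\ref{thm:intro} also holds if the condition on the order is dropped.

A \emph{$k$-block formula} is a $\Gamma$-formula preceded by $k$ alternating blocks of quantifiers, the last of which is existential.
Blocks may be empty.
The problem $\QCSP_k(\Gamma)$ is to evaluate such a formula when it has no free variables, and $\QCSP(\Gamma)$ is the same problem with no bound on $k$.
When free variables are allowed, $\CountQCSP_k(\Gamma)$ asks for the number of assignments to them that make the formula true.
The prefix ``Pl-'' restricts each problem to planar formulas.

\subsection{Gadgets}

A \emph{$\Gamma$-gadget} is a planar $\Gamma$-formula drawn in a disk, together with distinct \emph{external} variables $x_1,\dots,x_n$.
Each $x_i$ is joined to the boundary by a dangling edge.
These edges create no crossings and reach the boundary in counterclockwise order.
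The gadget \emph{realizes} the relation obtained by quantifying all other variables existentially.
We write $\real{\Gamma}$ for the set of relations realized by $\Gamma$-gadgets.
A set of relations is \emph{closed} if it contains every relation realized by a gadget over it.

A closed set is preserved by the following operations.
\begin{enumerate}
 \item \emph{Rotate} the coordinates cyclically.
 \item \emph{Project} onto a nonempty set of coordinates.
 \item \emph{Merge} two consecutive coordinates by using the same variable for both.
 \item Given a binary relation $B$ in the set, \emph{impose} $B$ on two consecutive coordinates.
 \item Given a binary relation $B$ in the set, \emph{attach} $B$ to a coordinate: add the constraint $B(x_i,x_i')$ and make $x_i'$ external in place of $x_i$. Attaching $\ne$ \emph{negates} the coordinate.
 \item Given a constant in the set, \emph{fix} a coordinate to that constant and project it away.
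\end{enumerate}
Any two coordinates of a ternary relation are consecutive.

The next construction is standard~\cite{Lic82}.

\begin{lemma}\label{lem:uncross}
Given a $\Gamma$-formula $\varphi$, we can compute in polynomial time a planar $(\Gamma \cup \{\Cross\})$-formula $\varphi'$ with additional variables $z$ such that $\varphi \equiv \exists z\,\varphi'$.
Moreover, $\varphi'$ can be made a gadget whose external variables are any given list of distinct variables of $\varphi$.
\end{lemma}

\begin{proof}
Place the variables on a line, with the external ones in the required order, and place the constraints on a parallel line.
Let the dangling edges point away from the constraints.
Draw the other edges between the lines, with the correct order at each constraint and with polynomially many crossings, each involving two edges.
Follow each edge from its variable to its constraint and introduce a fresh variable after every crossing.
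The constraint receives the last variable on the edge.
Finally, put $\Cross$ at each crossing.
This forces all variables along an edge to be equal.
\end{proof}

\subsection{Robust Gadgets}

To preserve the number of blocks, the universal variables of a gadget must be added to the last universal block of the formula.
They are then chosen before some of the external variables of the gadget.
The following definition makes this order harmless.
It abstracts the way in which Hemaspaandra~\cite{Hem04} uses universal variables to force constants.

\begin{definition}
Let $\psi(x,u,y)$ be a gadget with external variables $x$, whose other variables are divided into \emph{challenges} $u$ and \emph{responses} $y$.
For an assignment $a$ to the challenges, let $S_a=\{x \mid \exists y\,\psi(x,a,y)\}$.
The gadget \emph{robustly realizes} a relation $S$ if
\begin{enumerate}
 \item $S \subseteq S_a$ for every $a$; and
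 \item $S=S_a$ for some $a$.
\end{enumerate}
We write $\rob{\Gamma}$ for the set of relations robustly realized by $\Gamma$-gadgets.
\end{definition}

A gadget may have no challenges, so $\Gamma \subseteq \real{\Gamma} \subseteq \rob{\Gamma}$.

\begin{lemma}\label{lem:substitution}
Let $\Delta$ be a finite subset of $\rob{\Gamma}$.
\begin{enumerate}
 \item We have $\rob{\Delta} \subseteq \rob{\Gamma}$. Both $\real{\Gamma}$ and $\rob{\Gamma}$ are closed.
 \item For $k \ge 2$, a planar $k$-block formula over $\Delta$ can be converted in polynomial time to an equivalent planar $k$-block formula over $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be a planar formula or a gadget over $\Delta$.
Replace each constraint by a fresh copy of a $\Gamma$-gadget that robustly realizes it, and contract the dangling edges of that copy.
The result $\varphi'$ is planar.
Let $u$ and $y$ be all the new challenges and responses.
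For every value of $u$, each original constraint has been replaced by a superset, so $\varphi$ implies $\exists y\,\varphi'$.
There is also a value $a^*$ of $u$, independent of the variables of $\varphi$, for which $\varphi \equiv \exists y\,\varphi'$.

If $\varphi$ robustly realizes $S$, then these two facts show that $\varphi'$ does too.
Hence $\rob{\Delta} \subseteq \rob{\Gamma}$, and $\rob{\Gamma}$ is closed.
The same argument without challenges shows that $\real{\Gamma}$ is closed.

For the second statement, write the formula as $Q\,\forall v\,\exists w\,\varphi$, where $Q$ consists of the first $k-2$ blocks.
Fix all variables of $\varphi$ other than $w$.
If some $w$ satisfies $\varphi$, then this $w$ extends to a solution of $\varphi'$ for every $u$.
If no $w$ does, then $\varphi'$ has no solution with $u=a^*$.
Therefore the formula is equivalent to $Q\,\forall v\,\forall u\,\exists w\,\exists y\,\varphi'$.
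\end{proof}

\subsection{Known Dichotomies}

Our decision dichotomy reduces from the unrestricted one.

\begin{theorem}[\cite{Sch78,Dal97,CKS01,Hem04}]\label{thm:general}
If $\Gamma$ is Schaefer, then $\QCSP(\Gamma)$ is in $\Ptime$.
Otherwise, $\QCSP(\Gamma)$ is $\PSPACE$-complete, and for $k \ge 2$ the problem $\QCSP_k(\Gamma)$ is $\Pi_k^p$-complete if $k$ is even and $\Sigma_k^p$-complete if $k$ is odd.
Completeness is under polynomial-time many-one reductions.
\end{theorem}

Only the counting result needs the next theorem.
For a relation $S$ of arity $n$ and a set $I \subseteq \{1,\dots,n\}$, let $\widehat S_I=\sum_{x \in S} \prod_{i \in I}(-1)^{x_i}$, computed over the integers.

\begin{theorem}[Special case of the dichotomy in~\cite{CF22}]\label{thm:caifu}
Let $S$ be a non-affine relation of arity $n$.
Counting the solutions of planar $\{S\}$-formulas is $\SharpP$-hard under Turing reductions if $S$ is not closed under complementation, or if $n \ge 4$ and
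\begin{equation}\label{eq:mgi}
 \widehat S_{\emptyset}\,\widehat S_{1234}
 -\widehat S_{12}\,\widehat S_{34}
 +\widehat S_{13}\,\widehat S_{24}
 -\widehat S_{14}\,\widehat S_{23} \ne 0.
\end{equation}
\end{theorem}

Indeed, Cai and Fu prove hardness unless the constraint function is of affine type, is of product type, or has a matchgate signature as its Hadamard transform.
Functions of the first two types have affine support.
A matchgate signature is supported on sets of a single parity, which forces $S$ to be closed under complementation.
It also satisfies the matchgate identities~\cite{CG14}, one of which says that the left side of~\eqref{eq:mgi} vanishes.

\section{Non-Affine Relations of Minimum Arity}\label{sec:minimal}

Several of our arguments begin with a non-affine relation that cannot be made smaller.
The tuples missing from such a relation are isolated.

\begin{lemma}\label{lem:isolated}
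Let $S$ be a non-affine relation of minimum arity $n$ in a closed set.
Then $n \ge 2$, and the following hold.
\begin{enumerate}
 \item No two tuples outside $S$ are neighbors.
 \item Let $H$ be a linear subspace of $\mathbb{F}_2^n$ that contains a unit vector. If $S \cap H$ is a proper linear subspace of $H$, then it has codimension one in $H$ and contains no unit vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Every unary relation is affine, so $n \ge 2$.
Let $L$ be the affine hull of $S$, and let $\pi_i$ be the projection that deletes coordinate $i$.
By minimality, each $\pi_i(S)$ is affine.
Suppose that $L$ satisfies a linear equation involving $x_i$.
Then $\pi_i$ is an affine isomorphism from $L$ to its image, so $S$ is affine, a contradiction.
Hence $L=\mathbb{F}_2^n$.
It follows that $\pi_i(S)$, which equals its own affine hull, is all of $\mathbb{F}_2^{n-1}$.
This is the first statement.

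For the second, let $e$ be any unit vector in $H$.
For each $x \in H$, at least one of $x$ and $x+e$ is in $S$.
Thus $H=(S \cap H)+\{\zero,e\}$, which gives both conclusions.
\end{proof}

When a relation contains both constant tuples, so does every relation realized from it.
Neither constants nor negations are then available, but we can still determine the minimal relations.

\begin{theorem}\label{thm:minimal}
Let $R$ be a non-affine relation that contains $\zero$ and $\one$.
Then $\real{\{R\}}$ contains a relation $C_t$ of arity at least $2$ or a relation $D_t$ of arity at least $3$, where in either case $t$ is not a constant tuple.
\end{theorem}

\begin{proof}
Let $S$ be a non-affine relation of minimum arity $n$ in $\real{\{R\}}$.
It contains $\zero$ and $\one$.
If $n=2$, then $S$ has three tuples, so it is $C_{01}$ or $C_{10}$.
Assume that $n \ge 3$.

Let $H_i=\{x \mid x_i=x_{i+1}\}$, with indices taken cyclically.
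Merging coordinates $i$ and $i+1$ gives an affine relation by minimality, so $S \cap H_i$ is a linear subspace.
Call $i$ \emph{active} if $S \cap H_i \ne H_i$.
If no index is active, then only alternating tuples are missing from $S$.
There are at most two of these and they are complementary, so $S$ has the required form.

Suppose that $i$ is active.
By Lemma~\ref{lem:isolated}, $S \cap H_i$ is the kernel of a linear form on $H_i$ that takes the value $1$ on $e_j$ for all $j \notin \{i,i+1\}$.
This form vanishes on $\one$.
These vectors are a basis of $H_i$, so
\begin{equation}\label{eq:slice}
 S \cap H_i=\{x \in H_i \mid x_1+\dots+x_n=n x_i\}.
\end{equation}
If $n=3$ and $j$ is the remaining index, then $e_j$ and $\bar e_j$ are missing from $S$.
Every other tuple is a neighbor of one of them, so $S=D_{e_j}$.

It remains to rule out an active index when $n \ge 4$.
If $i$ is active, choose $j \notin \{i,i+1,i+2\}$.
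Then $e_j \in H_{i+1} \setminus S$, so $i+1$ is active too.
Hence~\eqref{eq:slice} holds for all $i$.
There are three cases.
\begin{enumerate}
 \item Suppose $n$ is odd.
 The tuple $e_3+e_4$ belongs to $S$ by~\eqref{eq:slice} with $i=1$, and does not belong to $S$ by~\eqref{eq:slice} with $i=3$.

 \item Suppose $n \equiv 0 \pmod 4$.
 By~\eqref{eq:slice}, $S$ agrees with $\Even_n$ on all tuples that are not alternating.
 The alternating tuples have even weight.
 Their neighbors have odd weight and are not alternating, so these neighbors are missing from $S$.
 By Lemma~\ref{lem:isolated}, both alternating tuples are in $S$.
 Then $S=\Even_n$ is affine.

 \item Suppose $n \equiv 2 \pmod 4$, so $n \ge 6$.
 Now the alternating tuples have odd weight.
 By~\eqref{eq:slice}, the non-affine relation $S$ consists of $\Even_n$ and one or both alternating tuples.
 Merging its first $n-3$ coordinates gives $\Even_4$.
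 Connect three consecutive coordinates of $\Even_4$ to the first three coordinates of $S$.
 This planar gadget realizes
 \[
  S'=\{(x_1+x_2+x_3,\,x_4,\dots,x_n) \mid x \in S\}.
 \]
 The relation $S'$ consists of $\Even_{n-2}$ and one or two tuples of odd weight.
 Its size is $2^{n-3}+1$ or $2^{n-3}+2$, which is not a power of two.
 Thus $S'$ is non-affine and has smaller arity than $S$.
\end{enumerate}
Each case is a contradiction.
\end{proof}

At the other extreme, a relation with no constant tuple gives a negation or both constants.

\begin{lemma}\label{lem:runs}
If $R$ is nonempty and contains no constant tuple, then $\real{\{R\}}$ contains $\ne$ or contains both constants.
\end{lemma}

\begin{proof}
Choose $t \in R$ with the fewest indices $i$ such that $t_i \ne t_{i+1}$.
Merge each maximal cyclic run of equal entries of $t$ into one coordinate.
The resulting relation is nonempty and has arity at least~$2$.
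By the choice of $t$, all of its tuples are alternating.
Its projection onto two consecutive coordinates is therefore $\{01,10\}$, $\{01\}$, or $\{10\}$.
In the last two cases, projecting again gives both constants.
\end{proof}

\section{Realization with Constants}\label{sec:constants}

Schaefer~\cite{Sch78} showed that with constants, a language outside his four classes defines every Boolean relation.
We need this fact for planar gadgets.
The ideas are standard, and related planar constructions appear in~\cite{DK15,FZ17}.
We include a proof because we need the exact realization of relations, with the order of the coordinates respected.

\begin{theorem}\label{thm:constants}
If $\Gamma$ is not Schaefer, then $\real{\Gamma \cup \{\{0\},\{1\}\}}$ contains every Boolean relation.
\end{theorem}

\begin{proof}
Let $\mathcal{C}$ denote this closed set.
We realize more and more relations, in four steps.

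\emph{Disequality.}
Let $R \in \Gamma$ be a relation that is not Horn.
Among the pairs $a,b \in R$ with $a \wedge b \notin R$, choose one at minimum Hamming distance.
Since $a$ and $b$ are incomparable, there are indices $i$ and $j$ with $a_i=b_j=1$ and $a_j=b_i=0$.
Fix each coordinate where $a$ and $b$ agree to their common value, and project onto $\{i,j\}$.
The resulting relation contains $01$ and $10$.

Suppose that it also contains $00$.
Then some $c \in R$ has $c_i=c_j=0$ and agrees with $a$ and $b$ wherever they agree.
As $c_j=a_j$, the pair $a,c$ is closer than the pair $a,b$.
Hence $a'=a \wedge c$ is in $R$.
As $a'_i=b_i$, the pair $a',b$ is also closer, so $a' \wedge b \in R$.
But $c \ge a \wedge b$, so $a' \wedge b=a \wedge b$, a contradiction.

We have thus realized $\ne$ or $C_{00}$.
Dually, a relation that is not dual Horn realizes $\ne$ or $C_{11}$.
Since $C_{00} \cap C_{11}$ is $\ne$, we have $\ne$ in all cases and may negate coordinates.

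\emph{Binary clauses.}
Let $S$ be a non-affine relation of minimum arity in $\mathcal{C}$.
Suppose that $t+e_i+e_j \notin S$ whenever $t \notin S$ and $i \ne j$.
Then all tuples of one parity are missing from $S$.
By Lemma~\ref{lem:isolated}, no other tuple is missing, so $S$ is affine, a contradiction.
Hence there are $t \notin S$ and $i \ne j$ with $t+e_i+e_j \in S$.
The tuples $t+e_i$ and $t+e_j$ are in $S$ by the same lemma.
Fixing all other coordinates according to $t$ leaves a binary clause.
Negations give the other binary clauses.

\emph{Ternary clauses.}
Let $R \in \Gamma$ be a relation that is not bijunctive.
Write $R|_I$ for its projection onto a set $I$ of coordinates.
There is a tuple $t \notin R$ such that $t|_I \in R|_I$ whenever $|I| \le 2$, since otherwise $R$ would be a conjunction of clauses with at most two literals.
Choose a minimal $I$ with $t|_I \notin R|_I$.
Then $|I| \ge 3$, and every neighbor of $t|_I$ lies in $R|_I$.
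Fix all but three coordinates of $R|_I$ according to $t$, and negate the remaining coordinates where $t$ is $1$.
We obtain a relation that contains $100$, $010$, and $001$, but not $000$.
Attaching the implication $x_i \to x_i'$ to each coordinate gives its upward closure, which is $C_{000}$.
Negations give the other ternary clauses.

\emph{All relations.}
Write $N(x,y)=\neg(x \wedge y)$.
The relation $z=N(x,y)$ is
\[
 (\bar x \vee \bar y \vee \bar z) \wedge (x \vee z) \wedge (y \vee z),
\]
so it lies in $\mathcal{C}$ for any order of its coordinates.
We now use the classical planar circuits for parity and crossover~\cite{McC81}, which are shown in Figure~\ref{fig:gadgets}(a) and~(b).
The constraints $m=N(x,y)$, $p=N(x,m)$, $q=N(m,y)$, and $z=N(p,q)$ realize $z=x+y$.
The constraints $s=a+b$, $c=s+b$, and $d=s+a$ then realize $\Cross(a,b,c,d)$.
Every relation is a projection of a conjunction of clauses with at most three literals, so Lemma~\ref{lem:uncross} completes the proof.
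\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[var/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\small},con/.style={draw,fill=blue!15}]
 \begin{scope}
  \coordinate (x) at (-1.2,-1.3); \coordinate (y) at (1.2,-1.3);
  \coordinate (m) at (0,-0.5);    \coordinate (p) at (-1.2,0.3);
  \coordinate (q) at (1.2,0.3);   \coordinate (z) at (0,1.3);
  \path[con] (x)--(y)--(m)--cycle; \path[con] (x)--(m)--(p)--cycle;
  \path[con] (m)--(y)--(q)--cycle; \path[con] (p)--(q)--(z)--cycle;
  \foreach \v in {x,y,m,p,q,z} \node[var] at (\v) {$\v$};
  \node at (0,-2.1) {(a)};
 \end{scope}
 \begin{scope}[xshift=4.6cm]
  \coordinate (a) at (-1.3,0); \coordinate (b) at (0,-1.3);
  \coordinate (c) at (1.3,0);  \coordinate (d) at (0,1.3); \coordinate (s) at (0,0);
  \path[con] (a)--(b)--(s)--cycle; \path[con] (b)--(c)--(s)--cycle;
  \path[con] (d)--(a)--(s)--cycle;
  \foreach \v in {a,b,c,d,s} \node[var] at (\v) {$\v$};
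  \node at (0,-2.1) {(b)};
 \end{scope}
 \begin{scope}[xshift=9.2cm]
  \path[con] (-1.3,0)--(0,-1.3)--(1.3,0)--(0,1.3)--cycle;
  \draw (-1.3,0)--(1.3,0) (0,-1.3)--(0,1.3);
  \node[var] at (-1.3,0) {$u$}; \node[var] at (0,-1.3) {$x$};
  \node[var] at (1.3,0) {$u'$}; \node[var] at (0,1.3) {$x'$};
  \node[var] at (0,0) {$y$};
  \node at (0,-2.1) {(c)};
 \end{scope}
\end{tikzpicture}
\caption{Gadgets for (a) parity, (b) the crossover from parity, and (c) the conditional equality $K$. Each shaded triangle is a constraint on its three corners.}
\label{fig:gadgets}
\end{figure}

\section{Realizing Not-All-Equal}\label{sec:nae}

In this section, we show that every language that is not Schaefer robustly realizes $\NAE$.
We first use challenges to simplify the two kinds of relations produced by Theorem~\ref{thm:minimal}.

\begin{lemma}\label{lem:clause}
If $t$ is not a constant tuple, then $\rob{\{C_t\}}$ contains both constants.
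\end{lemma}

\begin{proof}
Put an external variable in coordinate $i$ and distinct challenges in all other coordinates.
The value $1+t_i$ is always allowed.
It is the only allowed value when the challenges agree with $t$.
Both values occur among the $t_i$.
\end{proof}

\begin{lemma}\label{lem:double}
If $D_t$ has arity at least $3$, then $\rob{\{D_t\}}$ contains $\ne$ and $\NAE$.
\end{lemma}

\begin{proof}
Choose $i \ne j$ with $t_i=t_j$.
Take two copies of $D_t$, both with the external variable $x$ in coordinate $i$ and the external variable $z$ in coordinate $j$.
Put a fresh challenge in every other position.
The incidence graph is a $4$-cycle with pendant vertices, so this is a planar gadget.

If $x \ne z$, then both constraints hold for all challenges.
If the challenges in the first copy agree with $t$ and those in the second agree with $\bar t$, then both $x=z=0$ and $x=z=1$ are excluded.
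So the gadget robustly realizes $\ne$.
We can now negate coordinates to turn $D_t$ into $D_{\zero}$ and merge coordinates until three remain.
\end{proof}

Two further lemmas handle the case in which the constant $0$ is available but Theorem~\ref{thm:minimal} never applies.
Call a closed set $\mathcal{C}$ \emph{one-sided} if it contains $\{0\}$, each of its nonempty relations contains $\zero$, and each of its relations that contains $\one$ is affine.

\begin{lemma}\label{lem:nand}
If a one-sided set $\mathcal{C}$ contains a non-affine relation, then it contains $C_{11}$.
\end{lemma}

\begin{proof}
Let $S \in \mathcal{C}$ be non-affine of minimum arity $n$.
Then $\zero \in S$ and $\one \notin S$.
If $\one$ is the only missing tuple, then merging coordinates gives $C_{11}$.
By Lemma~\ref{lem:isolated}, this is the case when $n=2$.

Otherwise $n \ge 3$, and some missing tuple lies in $H=\{x \mid x_i=0\}$ for some $i$.
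Fixing coordinate $i$ to $0$ gives an affine relation, so $S \cap H$ is a proper linear subspace of $H$.
By Lemma~\ref{lem:isolated}, it consists of the tuples of even weight in $H$.
For any other index $i'$, choose $j \notin \{i,i'\}$.
Then $e_j$ is a missing tuple with a $0$ in coordinate $i'$, so the same conclusion holds for $i'$.
Therefore $S=\Even_n \setminus \{\one\}$.
If $n$ is odd, then $S$ is affine.
If $n$ is even, then the neighbors $\one$ and $\one+e_1$ are both missing.
Both are contradictions.
\end{proof}

\begin{lemma}\label{lem:implication}
If a one-sided set $\mathcal{C}$ contains $C_{11}$ and a relation $R$ that is not Horn, then it contains $C_{10}$.
\end{lemma}

\begin{proof}
We identify each tuple with the set of coordinates where it is $1$.
For nonzero $a \in R$, fixing the coordinates outside $a$ to $0$ gives a relation that contains $\zero$ and $\one$.
Hence $R_{\le a}=\{x \in R \mid x \subseteq a\}$ is a linear subspace.

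Call a minimal nonzero tuple of $R$ an \emph{atom}.
If $c \subseteq a$ is an atom, then $a+c \in R_{\le a}$.
By induction, every tuple of $R$ is a disjoint union of atoms.
Suppose that distinct atoms are always disjoint.
Then for $a,b \in R$, the tuple $a \cap b$ is a sum of atoms contained in $a$, so it lies in $R$.
This is impossible because $R$ is not Horn.

Among the pairs of distinct atoms $a,b$ that intersect, choose one with $|a \cup b|$ minimum.
Since neither contains the other, we can choose
\[
 i \in a \setminus b, \qquad j \in a \cap b, \qquad k \in b \setminus a.
\]
Fix the coordinates outside $a \cup b$ to $0$ and project onto $\{i,j,k\}$.
Impose $C_{11}$ on $x_i$ and $x_k$, and then project $x_k$ away.
The resulting relation on $(x_i,x_j)$ contains $00$, $11$, and $01$, as witnessed by $\zero$, $a$, and $b$.

Suppose that it contains $10$.
Then some tuple of $R$ contained in $a \cup b$ includes $i$ but neither $j$ nor $k$.
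This tuple contains an atom $c$ with $i \in c$.
The atom $c$ intersects $a$, and it differs from $a$ because $j \notin c$.
But $a \cup c \subseteq (a \cup b) \setminus \{k\}$, contrary to the choice of $a$ and $b$.
So the relation is $C_{10}$.
\end{proof}

We can now combine the cases.

\begin{theorem}\label{thm:nae}
If $\Gamma$ is not Schaefer, then $\NAE \in \rob{\Gamma}$.
\end{theorem}

\begin{proof}
Let $\mathcal{C}=\rob{\Gamma}$ and suppose that $\NAE \notin \mathcal{C}$.
By Lemma~\ref{lem:substitution}, anything robustly realized over $\mathcal{C}$ is again in $\mathcal{C}$.
Theorem~\ref{thm:constants} shows that $\mathcal{C}$ does not contain both constants.
By Lemmas~\ref{lem:clause} and~\ref{lem:double}, it contains none of the relations in the conclusion of Theorem~\ref{thm:minimal}.
Hence
\begin{equation}\label{eq:star}
 \text{every relation in $\mathcal{C}$ that contains both $\zero$ and $\one$ is affine.}
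\end{equation}

Fix a non-affine relation $R \in \Gamma$.
Suppose that $\ne$ is in $\mathcal{C}$.
By negating coordinates of $R$, we obtain a non-affine relation that contains $\one$.
By~\eqref{eq:star}, it omits $\zero$.
Merging all of its coordinates gives $\{1\}$, and negating gives $\{0\}$, a contradiction.
So $\ne$ is not in $\mathcal{C}$.
By Lemma~\ref{lem:runs}, every nonempty relation in $\mathcal{C}$ contains a constant tuple.

In particular, $R$ contains exactly one constant tuple.
Exchanging $0$ and $1$ preserves both the hypothesis and the conclusion of the theorem, so we may assume that this tuple is $\zero$.
Merging all coordinates of $R$ gives $\{0\} \in \mathcal{C}$, and hence $\{1\} \notin \mathcal{C}$.
A nonempty relation in $\mathcal{C}$ that omitted $\zero$ would contain $\one$ and would merge to $\{1\}$.
Together with~\eqref{eq:star}, this shows that $\mathcal{C}$ is one-sided.

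Since $\Gamma$ has a non-affine relation and a relation that is not Horn, Lemmas~\ref{lem:nand} and~\ref{lem:implication} give $C_{10} \in \mathcal{C}$.
Then $\mathcal{C}$ contains both constants by Lemma~\ref{lem:clause}, a contradiction.
\end{proof}

\section{Pinning One Face at a Time}\label{sec:pinning}

It remains to build a crossover from $\NAE$ alone.
Every relation in $\rob{\{\NAE\}}$ is closed under complementation, so the constants themselves are out of reach.
We show that they can nevertheless be removed from a gadget when the relation that it realizes has enough symmetry.

\subsection{Conditional Equality}

The wires in our construction use the relation
\[
 K=\{(u,x,u',x') \mid u=u' \text{ implies } x=x'\}.
\]
The order of the coordinates matters here: the wire from $x$ to $x'$ passes between $u$ and $u'$.

\begin{lemma}\label{lem:K}
We have $K \in \real{\{\NAE\}}$.
\end{lemma}

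\begin{proof}
Merging two coordinates of $\NAE$ gives $\ne$.
Thus we have $T(a,b,c)=\NAE(a,b,\bar c)$, with its coordinates in any order.
This relation says that $a=b$ implies $b=c$.
Consider
\[
 \exists y\; T(u,x,y) \wedge T(y,u',x) \wedge T(u,x',y) \wedge T(y,u',x'),
\]
which is the planar gadget in Figure~\ref{fig:gadgets}(c).
If $u=u'$, then the first two constraints say that $x=u$ if and only if $y=u$.
Over the Boolean domain, this means $x=y$.
The last two likewise say that $x'=y$.
If $u \ne u'$, then $y=u$ satisfies all four constraints for any $x$ and $x'$.
\end{proof}

\subsection{Removing the Constants}

A relation $S$ of arity $2m$ is \emph{paired} if it is preserved by adding $e_{2i-1}+e_{2i}$, for each $1 \le i \le m$.
Equivalently, membership in $S$ depends only on the $m$ sums $x_{2i-1}+x_{2i}$.
The proof below negates a solution at selected vertices, as in a gauge transformation of a spin system.

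\begin{theorem}[Pinning]\label{thm:pinning}
Every nonempty paired relation is in $\rob{\{\NAE\}}$.
\end{theorem}

\begin{proof}
Let $S$ be a nonempty paired relation of arity $2m$.
The language $\{\NAE\}$ is not Schaefer, and $\{1\}$ is realized from $\{0\}$ and $\ne$.
By Theorem~\ref{thm:constants}, some gadget over $\{\NAE,\{0\}\}$ realizes $S$.

We first put this gadget in a convenient form.
Place a \emph{terminal} vertex at the boundary end of each dangling edge, and call these vertices $\tau_1,\dots,\tau_{2m}$.
Components without a terminal are satisfiable because $S$ is nonempty, so we delete them.
Expand each variable vertex of degree greater than three into a plane tree of maximum degree three.
We refer to the variable vertices of the result as \emph{copy vertices}.
We obtain a plane graph $G$ in the disk with four kinds of vertices: terminals of degree one, \emph{zero vertices} of degree one that carry $\{0\}$, $\NAE$ vertices of degree three, and copy vertices of degree at most three.

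Call $\lambda \colon E(G) \to \{0,1\}$ \emph{proper} if it is $0$ on the edge at each zero vertex, nonconstant on the edges at each $\NAE$ vertex, and constant on the edges at each copy vertex.
Then $S$ is the set of tuples that proper labelings give to the edges at $\tau_1,\dots,\tau_{2m}$.
The \emph{faces} are the regions into which $G$ divides the disk.
The union of $G$ and the boundary circle is connected, so each face is a topological disk.

We now construct a gadget over $\{\NAE,K\}$.
Place a challenge $u_f$ in each face $f$.
For each vertex $v$ and each edge $e$ at $v$, define a variable $y_{v,e}$ as follows.
\begin{itemize}
 \item If $v=\tau_i$, then $y_{v,e}$ is the external variable $x_i$.
 \item If $v$ is a copy vertex, then all $y_{v,e}$ are the same fresh response.
 \item If $v$ is an $\NAE$ vertex, then the $y_{v,e}$ are three fresh responses constrained by $\NAE$.
 \item If $v$ is a zero vertex, then $y_{v,e}$ is the challenge $u_f$ of the unique face $f$ at $v$.
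\end{itemize}
For each edge $e=vw$, let $f$ and $f'$ be the faces on its two sides, which may coincide, and add the constraint
\begin{equation}\label{eq:wire}
 K(u_f,\;y_{v,e},\;u_{f'},\;y_{w,e}).
\end{equation}

This gadget is planar.
Draw the constraint~\eqref{eq:wire} at the midpoint of $e$.
Inside each face $f$, join $u_f$ by noncrossing curves to the midpoints and zero vertices along the boundary of $f$, and contract the curves that lead to zero vertices.
The relation $K$ is unchanged by exchanging its second and fourth coordinates, so either orientation at a midpoint is acceptable.

If all challenges are $0$, then~\eqref{eq:wire} forces $y_{v,e}=y_{w,e}$ on every edge.
The solutions then correspond to the proper labelings, and the gadget gives exactly $S$.

Now let the challenges be arbitrary.
We claim that there is a function $g \colon V(G) \to \{0,1\}$ with the following properties.
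\begin{enumerate}[label=(\roman*)]
 \item If the faces $f,f'$ beside an edge $vw$ satisfy $u_f=u_{f'}$, then $g(v)=g(w)=u_f$.
 \item If $v$ is a zero vertex with face $f$, then $g(v)=u_f$.
 \item For every $i$, we have $g(\tau_{2i-1})=g(\tau_{2i})$.
\end{enumerate}
A vertex $v$ of degree $d$ that is not a terminal has $d$ corners, and each corner carries the challenge of its face.
Let $g(v)$ be a most frequent value among these corners.
If $d=3$, then the two sides of an edge at $v$ are distinct corners, and they form a majority whenever they agree.
If $d \le 2$, then the two sides of an edge cover all corners.
This proves (i) at $v$, and also~(ii).
For the terminals $\tau_{2i-1}$ and $\tau_{2i}$, let $f$ be the face along the counterclockwise boundary arc from the first to the second, and set $g=u_f$ on both.
This face is on one side of the edge at each of the two terminals.
Thus (i) holds at the terminals as well, and so does~(iii).

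Let $x \in S$.
By (iii) and because $S$ is paired, the tuple with entries $x_i+g(\tau_i)$ is also in $S$.
Choose a proper labeling $\lambda$ with these values on the terminal edges, and set
\[
 y_{v,e}=\lambda(e)+g(v).
\]
At $\tau_i$, this value is $x_i$.
At a zero vertex, it agrees with the given challenge by~(ii).
At a copy vertex, it does not depend on $e$.
The $\NAE$ constraints hold because $\NAE$ is closed under complementation.
Finally,~\eqref{eq:wire} is vacuous if $u_f \ne u_{f'}$, and it holds by (i) if $u_f=u_{f'}$.
So every $x \in S$ extends to a solution for every choice of the challenges.

We have shown that $S \in \rob{\{\NAE,K\}}$.
Lemmas~\ref{lem:K} and~\ref{lem:substitution} finish the proof.
\end{proof}

The crossover relation is not paired, but it is two merges away from a paired relation.

\begin{corollary}\label{cor:cross}
If $\Gamma$ is not Schaefer, then $\Cross \in \rob{\Gamma}$.
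\end{corollary}

\begin{proof}
The relation defined by $x_1+x_2=x_3+x_4=x_5+x_6$ is nonempty and paired.
It lies in $\rob{\Gamma}$ by Theorems~\ref{thm:nae} and~\ref{thm:pinning} and Lemma~\ref{lem:substitution}.
Merge $x_2$ with $x_3$ and $x_4$ with $x_5$.
The result is the relation $a+b=b+c=c+d$ on $(a,b,c,d)$, which says that $a=c$ and $b=d$.
\end{proof}

\section{Main Dichotomy}\label{sec:main}

The crossover gives our planarization theorem, from which the decision dichotomy follows directly.

\begin{theorem}[Planarization]\label{thm:planarization}
Let $\Gamma$ be a language that is not Schaefer.
There is a polynomial-time algorithm that, given a $k$-block formula over $\Gamma$ with $k \ge 2$, outputs an equivalent planar $k$-block formula over $\Gamma$ with the same free variables.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:uncross} to the quantifier-free part and add the new variables to the last block.
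This gives an equivalent planar $k$-block formula over $\Gamma \cup \{\Cross\}$.
By Corollary~\ref{cor:cross}, this language is contained in $\rob{\Gamma}$, so Lemma~\ref{lem:substitution} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The upper bounds are those of Theorem~\ref{thm:general}.
If $\Gamma$ is not Schaefer, then Theorem~\ref{thm:planarization} reduces $\QCSP_k(\Gamma)$ to $\PlQCSP_k(\Gamma)$ for every $k \ge 2$.
The algorithm is the same for all $k$, and any prefix can be padded with empty blocks, so it also reduces $\QCSP(\Gamma)$ to $\PlQCSP(\Gamma)$.
The lower bounds now follow from Theorem~\ref{thm:general}.
\end{proof}

Theorem~\ref{thm:intro} depends on the domain being Boolean.
Regard $\NAE$ as a relation on $\{0,1,2\}$ that never uses the value $2$.
Then a formula is false as soon as a universal variable occurs in a constraint.
The quantified problem is therefore $\NP$-complete in general and in $\Ptime$ on planar instances.

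For $\NAE$ on the Boolean domain, hardness does not need repeated variables.
This is notable because a planar $\{\NAE\}$-formula with three distinct variables in each constraint is always satisfiable~\cite[Theorem~4.4]{DDD26}.
Other restricted forms of $\forall\exists$ Not-All-Equal 3-SAT, without planarity, were shown to be $\Pi_2^p$-complete in~\cite{DDLS20}.

\begin{corollary}
For $\Gamma=\{\NAE\}$, the completeness results of Theorem~\ref{thm:intro} hold even if every constraint has three distinct variables.
\end{corollary}

\begin{proof}
If a constraint has only one distinct variable, output the false instance $\forall x\,\forall y\,\forall z\,\NAE(x,y,z)$.
A constraint with two distinct variables $x,z$ says that $x \ne z$.
Using Lemma~\ref{lem:substitution}, replace it by the gadget $\NAE(x,z,u) \wedge \NAE(x,z,u')$ of Lemma~\ref{lem:double}.
\end{proof}

For a fixed number of blocks, the planar case also settles every minor-closed class.

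\begin{corollary}
Fix $k \ge 2$ and a minor-closed class $\mathcal{G}$ of graphs.
Restrict $\QCSP_k(\Gamma)$ to formulas whose incidence graph, with parallel edges identified, is in $\mathcal{G}$.
This problem is in $\Ptime$ if $\Gamma$ is Schaefer or $\mathcal{G}$ omits a planar graph.
Otherwise, it is $\Pi_k^p$-complete for even $k$ and $\Sigma_k^p$-complete for odd $k$.
\end{corollary}

\begin{proof}
A minor-closed class that omits a planar graph has bounded treewidth~\cite{RS86}.
For fixed $k$ and $\Gamma$, the truth of a formula is a monadic second-order property of its labeled incidence graph.
Such properties are decidable in polynomial time on graphs of bounded treewidth~\cite{Cou90}.
The other cases follow from Theorems~\ref{thm:general} and~\ref{thm:intro}.
\end{proof}

We finish with counting.
Without quantifiers, matchgates make some non-affine languages tractable in the plane, and $\{\NAE\}$ is one of them.
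Here a single existential block is enough to remove this advantage.

\begin{theorem}\label{thm:counting}
Let $\Gamma$ be any finite set of Boolean relations and let $k \ge 1$.
If every relation in $\Gamma$ is affine, then $\PlCountQCSP_k(\Gamma)$ is computable in polynomial time.
Otherwise, it is $\SharpP$-hard under Turing reductions.
If $k \ge 2$ and $\Gamma$ is not Schaefer, then it is equivalent to $\CountQCSP_k(\Gamma)$ under parsimonious reductions.
\end{theorem}

\begin{proof}
The last statement is immediate from Theorem~\ref{thm:planarization}.
Over an affine language, we eliminate the quantifiers from the inside out by Gaussian elimination.
An existential quantifier projects an affine relation, and a universal quantifier intersects two affine slices.
We end with a linear system in the free variables, whose solutions are easy to count.

Now let $R \in \Gamma$ be non-affine.
It suffices to find $S \in \real{\{R\}}$ to which Theorem~\ref{thm:caifu} applies.
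We can then replace each $S$-constraint by its gadget and quantify the internal variables existentially, which preserves the count.

If $R$ is not closed under complementation, take $S=R$.
Otherwise, every relation in $\real{\{R\}}$ is closed under complementation.
If $R$ contains a constant tuple, then it contains both.
If it contains neither, then Lemma~\ref{lem:runs} gives $\ne$, and negating coordinates of $R$ gives a non-affine relation that contains both.
In either case Theorem~\ref{thm:minimal} applies.
No clause is closed under complementation, so we obtain a relation $D_t$ of arity $n \ge 3$ with $t$ not constant.
If $n=3$, then a rotation gives $D_{010}$, and
\[
 D_{0101}(a,b,c,d) \equiv \exists y\; D_{010}(a,b,y) \wedge D_{010}(y,c,d)
\]
is a planar gadget.
So we may assume that $n \ge 4$.

Take $S=D_t$, which is non-affine since it has $2^n-2$ tuples.
We have $\widehat S_\emptyset=2^n-2$ and $|\widehat S_I|=2$ for every nonempty set $I$ of even size.
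The first term in~\eqref{eq:mgi} thus has absolute value at least $28$, while each of the other three has absolute value $4$.
Hence~\eqref{eq:mgi} holds.
\end{proof}

\end{document}
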